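\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{{\bf M}}

\begin{document}

\title[A short proof of Li-Yau bounds]{A short proof of Li-Yau gradient bounds
under nearly optimal curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Li-Yau bounds of Q. S. Zhang and M. Zhu on compact
manifolds, both for a fixed metric with integral bounds on $|Ric^-|$ and for the
Ricci flow with bounded scalar curvature. For a fixed metric, earlier proofs multiply
the gradient term by the solution of an auxiliary nonlinear equation. We instead add
one explicit term to the classical Li-Yau quantity. The same two elementary lemmas
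then give both theorems, with somewhat better constants, and also the heat kernel
bound which the original proof takes as an input.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(\M,g)$ is a compact connected Riemannian manifold without boundary, of
dimension $n\ge2$. (For $n=1$ there is no curvature.) A Li-Yau bound for a positive
solution of
\begin{equation}\label{heat}
u_t=\Delta u
\end{equation}
is an inequality of the form
\begin{equation}\label{LY}
b\,\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac{n}{2bt},\qquad 0<b\le1 .
\end{equation}
It becomes weaker as $b$ decreases. Li and Yau \cite{LY} proved it with $b=1$ when
$Ric\ge0$, and Hamilton \cite{Ha} with $b=e^{-2Kt}$ when $Ric\ge-K$.

Zhang and Zhu \cite{ZZ1} replaced the pointwise hypothesis by integral conditions on
$|Ric^-|$, the size of the negative part of the Ricci tensor. They multiply
$|\nabla u|^2/u^2$ by an unknown function $J(x,t)$, estimate the resulting cross terms,
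and require that
\begin{equation}\label{gauge}
\Delta J-2|Ric^-|J-5\delta^{-1}\frac{|\nabla J|^2}{J}-\partial_tJ=0,\qquad J(\cdot,0)=1.
\end{equation}
A power of $J$ solves a Schr\"odinger heat equation, whose solution is then bounded by
a maximum principle, two Gr\"onwall arguments and a contraction mapping. Rose \cite{Ro}
and Carron \cite{Ca} saw that a Kato condition on $|Ric^-|$ suffices, and shortened
the last step by using the perturbation theory of the heat semigroup. They retain the
computation of \cite{ZZ1} and equation \eqref{gauge}. As far as we know, so do all
later proofs, up to adaptations; see \cite{ZZ2,RW} and the survey \cite{Z}.

One can also let the metric in \eqref{heat} evolve by the Ricci flow
$\partial_tg=-2Ric$. Li-Yau bounds in this setting were obtained in \cite{BCP} for
bounded Ricci curvature. Following a related estimate of Bamler and Zhang \cite{BZ},
it was shown in \cite{ZZ1}, by a separate and rather long computation, that bounded
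scalar curvature is enough.

Our purpose is to derive both results of \cite{ZZ1} from one short argument, in which
\eqref{gauge} does not appear. We begin with the fixed metric. The heat kernel is
denoted by $G(x,t;y,0)$.

\begin{theorem}\label{thm1}
Let $u>0$ solve \eqref{heat} on $\M\times(0,\infty)$. Assume one of the following.

(a) $\int_\M|Ric^-|^p\,dy=\sigma$ with $p>\frac n2$, and $|B(x,r)|\ge\rho r^n$ for all
$x$ and $0<r\le1$, where $\rho>0$.

(b) $\sup_x\int_\M|Ric^-|^2(y)\,d^{2-n}(x,y)\,dy=\sigma$, and there are a constant
$\bar c>0$ and an increasing function $\hat C$ with
\begin{equation}\label{GUP}
G(x,t;y,0)\le\hat C(t)\,t^{-n/2}e^{-\bar c\,d^2(x,y)/t},\qquad t>0 .
\end{equation}

In case (a), let $\hat C$ be any increasing function with
$G(x,t;y,0)\le\hat C(t)t^{-n/2}$; Proposition \ref{prop4} supplies one that depends
only on $n,p,\sigma,\rho$. Then the following hold.

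(1) For $\alpha\in(0,1)$, put $\delta=\frac{2(1-\alpha)^2}{n+(1-\alpha)^2}$ and
$m=5\delta^{-1}-1$. For all $t>0$,
\begin{equation}\label{long}
\alpha j(t)\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac{n}{2\alpha j(t)}\,\frac1t,
\end{equation}
where, with $\sigma_p=\frac{2p}{2p-n}\sigma^{1/p}$ and $C_0=C_0(n,\bar c)$,
\[
j(t)=\begin{cases}
\exp\Big(-m^{\frac n{2p-n}}\big[4\sigma_p\hat C(t)^{1/p}\big]^{\frac{2p}{2p-n}}\,t\Big)
&\text{in case (a)},\\[1mm]
\exp\big(-C_0\,m\,\sigma\,\hat C(t)\,t\big)&\text{in case (b)}.
\end{cases}
\]

(2) For $\beta\in(0,1)$ and $0<t\le T_0$,
\begin{equation}\label{short}
\beta\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac n{2\beta}\,\frac1t .
\end{equation}
Here $T_0=c(1-\beta)^{\frac{2p+n}{2p-n}}$ with $c=c(n,p,\sigma,\rho)>0$ in case (a),
and $T_0=c(1-\beta)^3$ with $c=c(n,\sigma,\bar c,\hat C(1))>0$ in case (b).
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{ZZ1}. There $j$ carries an extra factor $2^{-1/m}$ or
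$2^{-1/(2m)}$, the number $2$ in \eqref{long} is replaced by $2-\delta$, and the
exponents in $T_0$ are larger by one. Each of these changes weakens the conclusion.

One constant needs comment. In case (a), the formula in \cite{ZZ1} is printed with
$\sigma$ where we have $\sigma_p$. The argument given there yields $\sigma_p$:
H\"older's inequality produces $\sigma^{1/p}$, which is also the scale invariant
choice, and integrating $s^{-n/2p}$ produces $\frac{2p}{2p-n}$. Since $\hat C$ is not
prescribed in case (a), the printed formula follows from ours as well, on multiplying
$\hat C$ by $\max\{1,(\sigma_p/\sigma)^p\}$ when $\sigma>0$. For the Gaussian bound
in case (a) and the dependence on $\bar c$ in case (b), see Remark \ref{rem4}.
\end{remark}

For the Ricci flow, only the oscillation of the scalar curvature $R$ matters.

\begin{theorem}\label{thm2}
Let $g(t)$, $t\in[0,T)$, be a Ricci flow on $\M$ with $R_0\le R\le R_0+K$ for constants
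$R_0$ and $K>0$, and let $u>0$ solve \eqref{heat} along the flow. For $\delta\in(0,1)$
and $t\in(0,T)$,
\begin{equation}\label{RF}
\delta\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac n{2\delta t}
+\frac{n^2K}{\delta^2(1-\delta)^3}.
\end{equation}
In particular, if $-1\le R\le R_1$ with $R_1>0$, and if
$\alpha=\frac n{2\delta(1-\delta)^2}$ and $\beta=\alpha(R_1+2)^2$, then
\begin{equation}\label{RF2}
\delta\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}
\le\delta\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}-\alpha R+\frac\beta{R+2}
\le\frac1t\left(\frac n{2\delta}+\frac{4n\beta T}{\delta(1-\delta)}\right).
\end{equation}
\end{theorem}

\begin{remark}
For $\delta\in[\frac12,1)$, inequality \eqref{RF2} is the Ricci flow theorem of
\cite{ZZ1}. The bound \eqref{RF} is scale invariant, linear in $K$ and independent
of $T$.
\end{remark}

Theorems \ref{thm1} and \ref{thm2} are proved in Sections 2 and 3, and Section 4
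contains the heat kernel bound. Both proofs use the function
\[
v=u\sqrt w,
\]
where $1\le w\le4$ and $(\partial_t-\Delta)w$ dominates the curvature. For a fixed
metric, $w$ is an affine function of the heat potential of $|Ric^-|$, and we add a small
multiple of $|\nabla u|^2/v$ to the classical quantity $\beta|\nabla u|^2/u-u_t$. In the
Bochner formula for the added term, the Hessian occurs only inside a square, which we
discard. So there are no cross terms to estimate and no unknown function to bound.
Along the Ricci flow, $w$ is an affine function of $R$, and we subtract a multiple
of $v$.

The final maximum principle is that of Li and Yau, and the exponential factor in time
is Hamilton's. From \cite{ZZ1} we take the idea that curvature can be cancelled at the
price of a small multiple of $|\nabla\ln u|^4$. From \cite{BZ,ZZ1} we take the use of
the evolution equation of $R$. The Kato hypothesis in Proposition \ref{prop2} is of
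the kind used in \cite{Ro,Ca}, and up to constants that proposition is their estimate.
What we believe to be new is its proof by means of the added term.

\section{Fixed metric case}

We write
\[
\Box=\partial_t-\Delta,\qquad f=\ln u,\qquad W=\frac{|\nabla u|^2}u=u|\nabla f|^2,
\qquad V=|Ric^-| .
\]
Thus $V\ge0$ is Lipschitz, $Ric\ge-Vg$, and $-\Delta f=|\nabla f|^2-f_t$. We will use
the product rule $\Box(\phi\psi)=\phi\Box\psi+\psi\Box\phi-2\nabla\phi\cdot\nabla\psi$.
Auxiliary functions are $C^2$ in space and $C^1$ in time.

\begin{lemma}\label{lem1}
For every positive function $v$,
\begin{equation}\label{B}
\Box\frac{|\nabla u|^2}v=-\frac2v\left|\nabla^2u-\frac{dv\otimes du}v\right|^2
-\frac2vRic(\nabla u,\nabla u)-\frac{|\nabla u|^2}v\,\frac{\Box v}v .
\end{equation}
If $v=u\sqrt w$ with $w>0$, then
\begin{equation}\label{v}
\frac{\Box v}v\ge\frac{\Box w}{2w}-|\nabla f|^2 .
\end{equation}
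\end{lemma}

\begin{proof}
Bochner's formula gives $\Box|\nabla u|^2=-2|\nabla^2u|^2-2Ric(\nabla u,\nabla u)$, and
$\Box v^{-1}=-v^{-2}\Box v-2v^{-3}|\nabla v|^2$. The remaining term in the product rule
is $4v^{-2}\nabla^2u(\nabla u,\nabla v)$, which completes the square in \eqref{B}.
Since $\Box u=0$, the product rule also gives
\[
\frac{\Box v}v=\frac{\Box w}{2w}+\frac{|\nabla w|^2}{4w^2}-\nabla f\cdot\frac{\nabla w}w
=\frac{\Box w}{2w}+\left|\frac{\nabla w}{2w}-\nabla f\right|^2-|\nabla f|^2 .\qedhere
\]
\end{proof}

The second lemma is the Li-Yau maximum principle with room for error terms. The
constant $C$ is needed only in Section 3.

\begin{lemma}\label{lem2}
Let $u>0$ be a smooth solution of \eqref{heat} on $\M\times[0,T]$. Let $0<\beta<1$,
$0<\nu\le\frac{2(1-\beta)^2}{n+1}$ and $k,C\ge0$. If
\[
F\le\beta(1+\nu)W-u_t\quad\text{and}\quad
\Box F\le\beta e^{-kt}u\left(-2|\nabla^2f|^2+\nu|\nabla f|^4+C|\nabla f|^2\right),
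\]
then
\[
\frac Fu\le\frac{ne^{kT}}{2\beta t}+\frac{nC}{3(1-\beta)}\qquad\text{on }\M\times(0,T].
\]
\end{lemma}

\begin{proof}
Put $q=F/u$, $D=\frac{nC}{3(1-\beta)}$ and $\epsilon=1-\beta(1+\nu)$. As
$\beta(1-\beta)\le\frac14$, we have $\epsilon\ge(1-\beta)\big(1-\frac1{2(n+1)}\big)$.
Hence $\epsilon\ge\frac34(1-\beta)$ and
$\epsilon^2\ge\frac n{n+1}(1-\beta)^2\ge\frac{n\nu}2$.

The first hypothesis says that $-\Delta f\ge q+\epsilon|\nabla f|^2$. So wherever
$q\ge D$,
\[
2|\nabla^2f|^2\ge\frac2n\left(q+\epsilon|\nabla f|^2\right)^2
\ge\frac2nq^2+C|\nabla f|^2+\nu|\nabla f|^4,
\]
and the second hypothesis gives $\Box F\le-\frac2n\beta e^{-kT}uq^2$.

Suppose that the maximum of $t(q-D)$ on $\M\times[0,T]$ is positive. At a maximum point,
$t>0$, $q>D$, $\nabla q=0$, $\Delta q\le0$ and $tq_t\ge-(q-D)\ge-q$. Thus
$\Box F=u\Box q\ge-uq/t$ there. Comparing the two bounds for $\Box F$, we find
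$tq\le ne^{kT}/(2\beta)$ at that point. Hence $t(q-D)\le ne^{kT}/(2\beta)$ everywhere.
\end{proof}

Let $P_s=e^{s\Delta}$ be the heat semigroup. The next proposition is the main step.

\begin{proposition}\label{prop2}
Let $0<\beta<1$, $m\ge\frac43\big(1+\frac{n+1}{(1-\beta)^2}\big)$ and $\lambda\ge0$. If
\begin{equation}\label{kato}
\int_0^Te^{-\lambda s}P_sV\,ds\le\frac1{4m}\qquad\text{on }\M,
\end{equation}
then every positive solution of \eqref{heat} satisfies \eqref{LY} for $0<t\le T$, with
$b=\beta e^{-\lambda t/m}$.
\end{proposition}

\begin{proof}
Condition \eqref{kato} persists when $T$ is decreased. So it is enough to treat $t=T$.
By working on $[s,T]$ and letting $s\to0$, we may also assume that $u$ is smooth and
positive up to $t=0$. Set
\[
\nu=\frac8{3m-4}\le\frac{2(1-\beta)^2}{n+1},\qquad
w=1+12m\int_0^te^{-\lambda s}P_sV\,ds,\qquad E=\frac{|\nabla u|^2}{u\sqrt w}.
\]
By \eqref{kato}, $1\le w\le4$, so $\frac12W\le E\le W$. By Duhamel's formula,
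$\Box w=12mV-\lambda(w-1)$, in the classical sense because $V$ is Lipschitz. Therefore
\[
\frac{\Box w}{2w}\ge\frac{3m}2V-\frac{3\lambda}8=\Big(2+\frac4\nu\Big)V-\frac{3\lambda}8 .
\]
We use \eqref{B} twice. With $v=u$ it gives the classical inequality
\[
\Box W\le-2u|\nabla^2f|^2+2VW .
\]
With $v=u\sqrt w$, we discard the square and apply \eqref{v}:
\[
\Box E\le E\Big(|\nabla f|^2-\frac4\nu V+\frac{3\lambda}8\Big)
\le u|\nabla f|^4-\frac2\nu VW+\frac{3\lambda}8E .
\]
The curvature cancels in $\Box(W+\nu E)$. Since $\frac{3\nu}8\le\frac{1+\nu}m$ and
$(1+\nu)E\le W+\nu E$, we obtain
\[
\Box(W+\nu E)\le u\left(-2|\nabla^2f|^2+\nu|\nabla f|^4\right)+\frac\lambda m(W+\nu E).
\]
As $\Box u_t=0$, the function
\[
F=\beta e^{-\lambda t/m}(W+\nu E)-u_t
\]
satisfies the hypotheses of Lemma \ref{lem2} with $k=\lambda/m$ and $C=0$. At $t=T$ the
lemma gives $F/u\le n/(2bT)$, while $F\ge bW-u_t$.
\end{proof}

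\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Fix $T>0$. In both cases there is a bound
\begin{equation}\label{PV}
P_sV\le A\,s^{\gamma-1},\qquad0<s\le T .
\end{equation}
In case (a), Jensen's inequality gives
\begin{equation}\label{jensen}
(P_sV)^p\le P_s(V^p)\le\sigma\sup_{x,y}G(x,s;y,0)\le\sigma\hat C(T)s^{-n/2},
\end{equation}
so we take $\gamma=1-\frac n{2p}$ and $A=(\sigma\hat C(T))^{1/p}$. In case (b), let
$c_1=\sup_{r>0}r^{n-2}e^{-\bar cr^2}$. Then \eqref{GUP} gives
$G(x,s;y,0)\le c_1\hat C(T)s^{-1}d^{2-n}(x,y)$, and hence
$(P_sV)^2\le P_s(V^2)\le c_1\sigma\hat C(T)s^{-1}$. So we take $\gamma=\frac12$ and
$A^2=c_1\sigma\hat C(T)$.

(1) The number $m=\frac32+\frac{5n}{2(1-\alpha)^2}$ is admissible in Proposition
\ref{prop2} for $\beta=\alpha$, because $n\ge2$. Put $\lambda=(4mA/\gamma)^{1/\gamma}$.
If $A=0$ then $V=0$ and \eqref{kato} is trivial. Otherwise, since
$\Gamma(\gamma)\le1/\gamma$ for $0<\gamma\le1$,
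\[
\int_0^Te^{-\lambda s}P_sV\,ds\le A\,\Gamma(\gamma)\lambda^{-\gamma}\le\frac1{4m}.
\]
Thus \eqref{LY} holds at time $T$ with $b=\alpha e^{-\lambda T/m}$, where
\begin{equation}\label{rate}
\frac\lambda m=m^{\frac1\gamma-1}\Big(\frac{4A}\gamma\Big)^{\frac1\gamma}.
\end{equation}
Inserting the values of $\gamma$ and $A$ shows that $e^{-\lambda T/m}=j(T)$, with
$C_0=64c_1$. This is \eqref{long}.

(2) Take $\alpha=\frac{1+\beta}2$, so that $m\le11n(1-\beta)^{-2}$. By \eqref{rate}, for
$t\le1$,
\[
\alpha j(t)\ge\frac{1+\beta}2-C'(1-\beta)^{2-\frac2\gamma}\,t,
\]
where $C'$ depends only on $n$, $\gamma$ and the value of $A$ for $T=1$. In case (a) we
use here the function $\hat C$ of Proposition \ref{prop4}. The right side is at least
$\beta$ when $t\le c(1-\beta)^{\frac2\gamma-1}$, with $c=1/(1+2C')$. Finally,
$\frac2\gamma-1$ equals $\frac{2p+n}{2p-n}$ in case (a) and $3$ in case (b).
\end{proof}

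\section{Ricci flow case}

We keep the notation $\Box,f,W$, now taken with respect to $g(t)$. The proofs of
\eqref{v} and of Lemma \ref{lem2} never differentiate the metric in time, so both remain
valid. The standard evolution equations along the Ricci flow are
\[
\Box|\nabla u|^2=-2|\nabla^2u|^2,\qquad\Box u_t=2\langle Ric,\nabla^2u\rangle,\qquad
\Box R=2|Ric|^2 .
\]
By the first, \eqref{B} holds without its Ricci term, so $\Box W=-2u|\nabla^2f|^2$.

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
By working on compact subintervals of $(0,T)$, we may assume that $u$ is smooth and
positive up to both endpoints. Set
\[
\nu=\frac{2(1-\delta)^2}{n+1},\qquad B=\frac K{\delta\nu},\qquad
w=1+\frac{3(R-R_0)}K,\qquad v=u\sqrt w .
\]
Again $1\le w\le4$, and now $\Box w=6|Ric|^2/K$. Hence \eqref{v} gives
\[
-B\,\Box v\le u\Big(-\frac3{2\delta\nu}|Ric|^2+2B|\nabla f|^2\Big).
\]
Since $\nabla^2u=u(\nabla^2f+df\otimes df)$, we also have
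\[
-\Box u_t\le2u|Ric|\left(|\nabla^2f|+|\nabla f|^2\right)
\le u\Big(2\delta\nu|\nabla^2f|^2+\delta\nu|\nabla f|^4+\frac3{2\delta\nu}|Ric|^2\Big).
\]
The curvature cancels in the sum, so $F=\delta(1+\nu)W-u_t-Bv$ satisfies
\[
\Box F\le\delta u\Big(-2|\nabla^2f|^2+\nu|\nabla f|^4+\frac{2B}\delta|\nabla f|^2\Big).
\]
Apply Lemma \ref{lem2} with $\delta$ in place of $\beta$, $k=0$ and $C=2B/\delta$. Using
$v\le2u$, $\delta(1-\delta)\le\frac14$ and $n\ge2$, we get
\[
\delta|\nabla f|^2-f_t\le\frac Fu+2B
\le\frac n{2\delta t}+\frac{2nB}{3\delta(1-\delta)}+2B
\le\frac n{2\delta t}+\frac{nB}{\delta(1-\delta)} .
\]
As $B\le\frac{nK}{\delta(1-\delta)^2}$, this proves \eqref{RF}.

For \eqref{RF2}, take $R_0=-1$ and $K=R_1+1\le\frac14(R_1+2)^2$. Then
\[
\frac{n^2K}{\delta^2(1-\delta)^3}\le\frac{n\beta}{2\delta(1-\delta)},\qquad
0\le\frac\beta{R+2}-\alpha R\le\beta+\alpha\le\frac{n\beta}{2\delta(1-\delta)} .
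\]
Combining these with \eqref{RF} and $t<T$ gives \eqref{RF2}.
\end{proof}

\section{Application to heat kernel bounds}

In \cite{ZZ1}, the heat kernel bound in case (a) is quoted from Tian and Z. Zhang
\cite{TZ}, where it rests on the comparison geometry of integral Ricci bounds. We show
that it follows from Proposition \ref{prop2} and the first two inequalities in
\eqref{jensen}, none of which uses $\hat C$. The passage from a Li-Yau bound to a kernel
bound is that of \cite{LY}; for the bootstrap, compare \cite[Theorem 4.3]{CR}.

\begin{proposition}\label{prop4}
Under condition (a), there is $\tau=\tau(n,p,\sigma,\rho)>0$ such that
\[
G(x,t;y,0)\le2^{n+1}\rho^{-1}(1+t/\tau)^{n/2}\,t^{-n/2},\qquad t>0 .
\]
\end{proposition}

\begin{proof}
Let $S$ be the largest number in $(0,2]$ with
$\int_0^S\|P_sV\|_\infty\,ds\le\frac1{40n}$. It exists because $V$ is bounded.
Proposition \ref{prop2}, with $\beta=\frac12$, $m=10n$ and $\lambda=0$, gives
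$f_t\ge\frac12|\nabla f|^2-\frac nt$ on $(0,S]$ for every positive solution.

Let $t\le S/2$ and $z\in B(x,\sqrt t)$. Let $\xi:[t,2t]\to\M$ be a minimal geodesic from
$x$ to $z$, so that $|\xi'|^2\le1/t$. Then
$\frac d{ds}f(\xi(s),s)\ge-\frac ns-\frac1{2t}$, and hence
$u(x,t)\le2^{n+1}u(z,2t)$. Apply this to $u=G(\cdot,\cdot;y,0)$, which has total mass
one, and integrate over $z\in B(x,\sqrt t)$. We obtain
\begin{equation}\label{diag}
G(x,t;y,0)\le2^{n+1}\rho^{-1}t^{-n/2},\qquad0<t\le S/2 .
\end{equation}
It remains to bound $S$ from below. Suppose $S<2$, and let $\gamma=1-\frac n{2p}$. Since
$\|P_sV\|_\infty$ is nonincreasing, \eqref{jensen} and \eqref{diag} yield
\[
\frac1{40n}=\int_0^S\|P_sV\|_\infty\,ds\le2\int_0^{S/2}\|P_sV\|_\infty\,ds
\le\frac2\gamma\Big(\frac{2^{n+1}\sigma}\rho\Big)^{1/p}\Big(\frac S2\Big)^\gamma .
\]
So in all cases $S/2\ge\tau$ for some $\tau=\tau(n,p,\sigma,\rho)>0$. The claim for
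$t\le\tau$ follows from \eqref{diag}. It extends to $t>\tau$ because
$\sup_{x,y}G(x,t;y,0)$ is nonincreasing in $t$.
\end{proof}

\begin{remark}\label{rem4}
The following consequence of Grigor'yan's theorem \cite[Theorem 1.1]{Gr} was not needed
above. If $G(x,t;x,0)\le\hat C(t)t^{-n/2}$ for all $x$ and $t$, with $\hat C$
increasing, then \eqref{GUP} holds with $\bar c=\frac15$ and $C(n)\hat C$ in place of
$\hat C$. Hence condition (a) implies \eqref{GUP}, as stated in \cite{ZZ1}. It also
follows that in case (b) the constants $C_0$ and $c$ can be chosen independent
of $\bar c$.
\end{remark}

\end{document}
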